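\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PSH}{{\rm PSH}}
\newcommand{\dS}{d_{\mathcal S}}
\newcommand{\bS}{\mathbf S}
\newcommand{\hS}{\widehat{\mathbf S}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title{The completion of the space of singularity types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{\theta\}$ be a big class on a compact K\"ahler manifold $X$. Darvas, Di Nezza and Lu proved that the space $(\mathcal S(X,\theta),\dS)$ of singularity types becomes complete once a positive lower bound is imposed on the mass. We determine what happens without this bound. The completion of $\mathcal S(X,\theta)$ consists exactly of the singularities that can be realized in $\{\theta+t\omega\}$ for every $t>0$, where $\omega$ is a K\"ahler form. For every $X$ and every big class, $\mathcal S(X,\theta)$ itself is complete if and only if $\dim X=1$. In higher dimension a generic zero mass limit of analytic singularity types is not represented by any $\theta$-psh function, and completeness is not restored by lower bounds on the intermediate mixed masses.
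\end{abstract}

\section{Introduction and main results}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n\geq 1$, and $\theta$ is a smooth closed real $(1,1)$-form with big cohomology class. The singularity type $[u]$ of $u\in\PSH(X,\theta)$ is its class modulo bounded functions. On the set $\mathcal S(X,\theta)$ of these classes, Darvas--Di Nezza--Lu \cite{DDL21} constructed a pseudometric $\dS$, governed by the non-pluripolar mixed masses
$$
m_k(u):=\int_X\langle\theta_u^k\wedge\theta_{V_\theta}^{n-k}\rangle,\qquad 0\leq k\leq n.
$$
Here $\theta_u=\theta+dd^cu$, and $V_\theta$ is the largest non-positive $\theta$-psh function. We call $m_n(u)$ the mass of $u$ and put $\vol(\theta)=m_n(V_\theta)$. As the form will vary, we write $d_\theta(u,v)$ for $\dS([u],[v])$.

The main theorem of \cite{DDL21} says that $\mathcal S_\delta(X,\theta)=\{m_n\geq\delta\}$ is complete for each $\delta>0$. It has become a basic tool, and later work uses it with the same hypothesis \cite{DX22,DX24,Xia26}. For $\delta=0$, \cite[Section 4.2]{DDL21} exhibits a Cauchy sequence without limit, in a particular K\"ahler class on the ruled surface of Demailly--Peternell--Schneider \cite{DPS94}. Envelopes of zero mass types were recently studied in \cite{PSWZ26}. As far as we know, two questions have remained open: what does a general Cauchy sequence converge to, and for which $(X,\theta)$ is the space complete? We answer both.

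Call two quasi-psh functions \emph{$P$-equivalent} if $d_{\theta'}(u,v)=0$ for some form $\theta'$ with big class such that $u,v\in\PSH(X,\theta')$. The choice of $\theta'$ plays no role (see \cite{Xia26}, or Lemma \ref{lem: holder} below). Let $\bS(X,\theta)$ be the set of $P$-equivalence classes containing a $\theta$-psh function. This is the metric space associated with the pseudometric space $\mathcal S(X,\theta)$. We set
$$
\hS(X,\theta):=\bigcap_{t>0}\bS(X,\theta+t\omega).
$$
Our first result is a completeness theorem with no assumption on the mass.

\begin{theorem}\label{thm: completion}
The metric $d_\theta$ extends to a complete metric on $\hS(X,\theta)$, for which $\bS(X,\theta)$ is dense. There is $C>1$ such that $C^{-1}d_{\theta+\omega}^{\,n}\leq d_\theta\leq Cd_{\theta+\omega}^{1/n}$ on $\hS(X,\theta)$. The mixed masses extend continuously, and each point of $\hS(X,\theta)\setminus\bS(X,\theta)$ has mass zero.
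\end{theorem}

Thus every $\dS$-Cauchy sequence converges to the singularity of a quasi-psh function, and an arbitrarily small loss of positivity suffices to represent the limit. One might expect this loss to be needed only on special manifolds, such as the surface of \cite{DPS94}. According to our main result, it is needed on all manifolds of dimension at least two, and in all big classes.

\begin{theorem}\label{thm: dichotomy}
The space $(\mathcal S(X,\theta),\dS)$ is complete if and only if $n=1$.
\end{theorem}

This applies to $\mathbb{CP}^n$, to transcendental classes, and to manifolds with no proper subvarieties of positive dimension. If $\theta$ is K\"ahler and $n\geq2$, our non-convergent Cauchy sequence consists of potentials with finitely many logarithmic poles.

In fact non-convergence is typical. We say that $u\in\PSH(X,\theta)$ has \emph{analytic singularity type} if, on some K\"ahler modification $\pi:Y\to X$, the current $\pi^*\theta_u$ is the sum of an effective $\mathbb R$-divisor and a closed positive current with bounded local potentials. This includes the potentials that are locally of the form $c\log\sum|f_i|^2+O(1)$, with $f_i$ generating a coherent ideal. Let $\mathcal Z\subset\hS(X,\theta)$ be the set of limits of analytic singularity types that have mass zero. It is closed, hence complete.

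\begin{theorem}\label{thm: generic}
If $n\geq2$, then $\mathcal Z$ is non-empty, and $\mathcal Z\setminus\bS(X,\theta)$ contains a dense $G_\delta$ subset of $\mathcal Z$.
\end{theorem}

\paragraph{Applications to the positive mass condition.} The hypothesis of \cite[Theorem 1.1]{DDL21} is therefore sharp in two further ways.

\begin{coro}\label{cor: sharp}
Suppose that $n\geq2$.\\
\noindent (i) For any $\delta<\vol(\theta)$, the closed set $\{m_1\geq\delta,\ldots,m_{n-1}\geq\delta\}\subset\mathcal S(X,\theta)$ is not complete.\\
\noindent (ii) Let $[u]\in\mathcal S(X,\theta)$ be a $\dS$-limit of analytic singularity types. Then $[u]$ has a complete neighborhood in $\mathcal S(X,\theta)$ if and only if $m_n(u)>0$.
\end{coro}

We do not know whether (ii) holds outside the closure of the analytic singularity types.

\paragraph{Method and related work.} Theorem \ref{thm: completion} is deduced from the results of \cite{DDL21} by varying the class. The proofs of Theorems \ref{thm: dichotomy} and \ref{thm: generic} rest on the observation that finitely many Lelong numbers can confine a current to any prescribed open set of currents (Lemma \ref{lem: pinning}). Imposing these Lelong numbers lowers $m_n$, but does not change $m_k$ for $k<n$. We impose them repeatedly, so that in the limit only currents carried by pluripolar sets remain. Such currents cannot have the required mixed masses.

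Currents carried by pluripolar sets were studied by McCleerey \cite{McC}; see also \cite{SA26}. Tosatti \cite[Proposition 2.1]{Tos26} found a current with Lebesgue null support in each K\"ahler class. We need a stronger concentration property (Proposition \ref{prop: deep}). It serves only as a tool here and we claim no priority for it, but we give a full proof.

\paragraph{Organization.} Section \ref{sect: prelim} collects the results that we use. Theorem \ref{thm: completion} and the case of curves are treated in Section \ref{sect: completion}. Section \ref{sect: deep} contains the concentration property. Theorems \ref{thm: dichotomy} and \ref{thm: generic} and Corollary \ref{cor: sharp} are proved in Section \ref{sect: incomplete}.

\section{Preliminaries}\label{sect: prelim}

We use $dd^c=\frac{i}{2\pi}\partial\dbar$, and normalize Lelong numbers so that $dd^c\log|z|^2$ has Lelong number $1$ at the origin. We write $u\preceq v$ if $u\leq v+C$ for some constant $C$.

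\subsection{Mixed masses and the pseudometric}

The non-pluripolar product $\langle T_1\wedge\ldots\wedge T_p\rangle$ of closed positive $(1,1)$-currents is a closed positive current that does not charge pluripolar sets \cite{BEGZ10}. It is symmetric and multilinear, and $\langle\theta_u\rangle=\mathbf 1_{\{u>-\infty\}}\theta_u$. For $p=n$ its total mass is invariant under modifications and is bounded in terms of the classes $\{T_i\}$. When these classes are big, the total mass does not increase if the potentials are replaced by more singular ones \cite{WN19}, \cite[Theorem 1.1]{DDL18}. We refer to this as monotonicity.

The following statements are taken from \cite{DDL21}: see, in order, Theorem 3.1 with Lemma 3.4, Proposition 3.5, Lemma 3.7, Lemma 4.3 and Theorem 1.1 there.

\begin{theorem}[Darvas--Di Nezza--Lu]\label{thm: DDL}
Let $u,v\in\PSH(X,\theta)$.\\
\noindent (i) If $u\preceq v$, then $d_\theta(u,v)=\frac1{n+1}\sum_{k=0}^n(m_k(v)-m_k(u))$.\\
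\noindent (ii) $d_\theta(u,\max(u,v))+d_\theta(v,\max(u,v))\leq C_nd_\theta(u,v)$.\\
\noindent (iii) $|m_k(u)-m_k(v)|\leq C_nd_\theta(u,v)$ for all $k$.\\
\noindent (iv) Suppose that $u\leq v$, $m_n(u)>0$, and $m_n(v)-m_n(u)<\vep^nm_n(v)$ with $\vep\in(0,1)$. Then $(1-\vep)v+\vep w\leq u$ for some $w\in\PSH(X,\theta)$.\\
\noindent (v) $\mathcal S_\delta(X,\theta)$ is complete for $\delta>0$.
\end{theorem}

For $u,\psi\in\PSH(X,\theta)$ and $s\in[0,1]$, both $u$ and $(1-s)u+s\psi$ are more singular than $(1-s)u+sV_\theta$. By multilinearity the mixed masses of these three potentials differ by $O(s)$. Hence (i) gives
\begin{equation}\label{eq: convex}
d_\theta(u,(1-s)u+s\psi)\leq Cs,
\end{equation}
with $C$ independent of $u,\psi$ and $s$.

\subsection{Resolved potentials and Lelong numbers}

We call $\phi\in\PSH(X,\theta)$ \emph{resolved} if there is a modification $\pi:Y\to X$ with $Y$ smooth such that
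\begin{equation}\label{eq: resolved}
\pi^*\theta_\phi=\eta+[D],
\end{equation}
where $\eta$ is a K\"ahler form and $D$ is an effective $\mathbb R$-divisor. Resolved potentials exist in every big class, and their masses come arbitrarily close to $\vol(\theta)$ \cite{Dem92,Bo02,BEGZ10}. Recall that each $\pi^*\theta$-psh function is the pullback of a $\theta$-psh function.

We use two consequences of regularization \cite{Dem92}. A class containing a closed positive current with bounded local potentials is nef. In a K\"ahler class, K\"ahler forms are weakly dense among closed positive currents.

\begin{lemma}\label{lem: resolved dense}
Each analytic singularity type is a $\dS$-limit of types of resolved potentials.
\end{lemma}

\begin{proof}
Let $u$ have analytic singularity type, with modification $\pi:Y\to X$. The class $\{\pi^*\theta\}$ is big. After replacing $Y$ by a higher model, we may thus assume that \eqref{eq: resolved} holds on $Y$ for some $\phi$. For $s\in(0,1)$, the current $\pi^*\theta_{(1-s)u+s\phi}$ is the sum of an effective $\mathbb R$-divisor and a current $R_s\geq s\eta$ with bounded potentials. The class of $R_s$ is K\"ahler, so $(1-s)u+s\phi$ has the singularity type of a resolved potential. Now apply \eqref{eq: convex}.
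\end{proof}

If $E$ is a prime divisor on a K\"ahler modification $\pi:Y\to X$, we write $\nu(u,E)$ for the generic Lelong number of $\pi^*\theta_u$ along $E$. By Siu's decomposition, it is the largest $c$ with $\pi^*\theta_u\geq c[E]$. As a function on $\PSH(X,\theta)$ it is affine, non-increasing, bounded, and upper semicontinuous in the $L^1$ topology.

\subsection{Estimates for $\dbar$}

We use H\"ormander's theorem in the following form \cite[Chapter VIII]{Dem12}. Let $(\Omega,\eta)$ be a Stein K\"ahler manifold, and let $\Phi$ be smooth with $i\partial\dbar\Phi+{\rm Ric}(\eta)\geq\eta$. If $\beta$ is a smooth $\dbar$-closed $(0,1)$-form for which the right side below is finite, then $\beta=\dbar G$ for a smooth function $G$ with
\begin{equation}\label{eq: hormander}
\int_\Omega|G|^2e^{-\Phi}\eta^n\leq C_n\int_\Omega|\beta|^2e^{-\Phi}\eta^n.
\end{equation}
Pointwise bounds will come from the elementary inequality \cite{HW68}
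\begin{equation}\label{eq: HW}
|G(x)|^2\leq C_n\Big(r^{-2n}\int_{B(x,r)}|G|^2+r^2\sup_{B(x,r)}|\dbar G|^2\Big),
\end{equation}
valid for smooth functions on a ball $B(x,r)\subset\mathbb C^n$.

\section{The completion of $\mathcal S(X,\theta)$}\label{sect: completion}

We first compare the pseudometrics of different classes. That $\dS$-convergence is independent of the class, and that Lelong numbers are $\dS$-continuous, is known \cite{Xia26}; for related estimates see \cite[Lemma 6.2]{DDL21} and \cite{DV22}. To handle Cauchy sequences we need bounds that stay uniform as the mass tends to zero. Set
$$
\mu(u):=\int_X\langle\theta_u\wedge\omega^{n-1}\rangle.
$$

\begin{lemma}\label{lem: holder}
Let $\theta'$ be another smooth closed real $(1,1)$-form with big class, and let $E$ be a prime divisor over $X$. There is $C>0$ such that for all $u,v\in\PSH(X,\theta)$,
$$
|\mu(u)-\mu(v)|+|\nu(u,E)-\nu(v,E)|\leq Cd_\theta(u,v)^{1/n}.
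$$
If $u,v$ are also $\theta'$-psh, then $d_{\theta'}(u,v)\leq Cd_\theta(u,v)^{1/n}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm: DDL}(ii) and the triangle inequality we may assume that $u\leq v$. Put $d=d_\theta(u,v)$, $\bar u=\frac12(u+V_\theta)$ and $\bar v=\frac12(v+V_\theta)$. Multilinearity and Theorem \ref{thm: DDL}(i) give
$$
m_n(\bar v)\geq m_n(\bar u)\geq2^{-n}\vol(\theta),\qquad m_n(\bar v)-m_n(\bar u)\leq(n+1)d.
$$
Let $C_0=2((n+1)/\vol(\theta))^{1/n}$. All quantities to be estimated are bounded, so we may assume that $C_0d^{1/n}<1$. For any $\vep\in(C_0d^{1/n},1)$, Theorem \ref{thm: DDL}(iv) provides $w\in\PSH(X,\theta)$ with $(1-\vep)\bar v+\vep w\leq\bar u$. It follows that
$$
0\leq\nu(u,E)-\nu(v,E)\leq2\vep\nu(w,E)\leq C\vep.
$$
Let $R$ stand for a product of $n-1$ closed positive currents, each in $\{\omega\}$ or in $\{\theta'\}$. Monotonicity gives $\int_X\langle\theta_{\bar u}\wedge R\rangle\geq(1-\vep)\int_X\langle\theta_{\bar v}\wedge R\rangle$. Therefore
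\begin{equation}\label{eq: one factor}
0\leq\int_X\langle\theta_v\wedge R\rangle-\int_X\langle\theta_u\wedge R\rangle\leq C\vep.
\end{equation}
The choice $R=\omega^{n-1}$ bounds $\mu(v)-\mu(u)$.

Now suppose that $u,v$ are $\theta'$-psh. Write $\theta+\omega_1=\theta'+\omega_2$ with $\omega_1,\omega_2$ K\"ahler. By multilinearity, the difference in \eqref{eq: one factor} is unchanged if $\theta$ is replaced by $\theta'$. In the formula of Theorem \ref{thm: DDL}(i) for $\theta'$, we can then exchange $\theta'_v$ for $\theta'_u$ one factor at a time. This yields $d_{\theta'}(u,v)\leq C\vep$. It remains to let $\vep\searrow C_0d^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: completion}]
{\bf Step 1.} We show that $(\hS(X,\theta),d_{\theta+\omega})$ is complete. Let $\{\xi_j\}_j$ be a Cauchy sequence and fix $t\in(0,1]$. By Lemma \ref{lem: holder} the sequence is Cauchy for $d_{\theta+t\omega}$. Each $\xi_j$ has a $(\theta+\frac t2\omega)$-psh representative, whose mass with respect to $\theta+t\omega$ is at least $(t/2)^n\int_X\omega^n$. By Theorem \ref{thm: DDL}(v), the sequence converges in $\bS(X,\theta+t\omega)$. By Lemma \ref{lem: holder} again, it converges to the same limit for $d_{\theta+\omega}$. The limit is thus independent of $t$, and lies in $\hS(X,\theta)$.

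{\bf Step 2.} We show that $\bS(X,\theta)$ is dense. Choose $\psi\in\PSH(X,\theta)$ and $c\in(0,1)$ with $\theta_\psi\geq c\omega$. Given $\xi\in\hS(X,\theta)$ and $s\in(0,1)$, let $u_s$ be a $(\theta+cs\omega)$-psh representative of $\xi$. Then $(1-s)u_s+s\psi$ is $\theta$-psh. Its $d_{\theta+\omega}$-distance to $\xi$ is $O(s)$, by \eqref{eq: convex} applied to $\theta+\omega$.

{\bf Step 3.} On $\bS(X,\theta)$, the stated inequalities between $d_\theta$ and $d_{\theta+\omega}$ follow from Lemma \ref{lem: holder}. Hence $d_\theta$ extends by continuity to $\hS(X,\theta)$, where it satisfies the same inequalities and is a complete metric. The functions $m_k$ extend by Theorem \ref{thm: DDL}(iii). A point of positive mass is the limit of a sequence in some $\mathcal S_\delta(X,\theta)$ with $\delta>0$, so it belongs to $\bS(X,\theta)$ by Theorem \ref{thm: DDL}(v).
\end{proof}

By Lemma \ref{lem: holder}, the functions $\mu$ and $\nu(\cdot,E)$ also extend continuously to $\hS(X,\theta)$.

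\begin{prop}\label{prop: curves}
If $n=1$, then $\hS(X,\theta)=\bS(X,\theta)$.
\end{prop}

\begin{proof}
Let $v\in\PSH(X,\theta+\omega)$ represent $\xi\in\hS(X,\theta)$, and consider the positive measure $\sigma=\mathbf 1_{\{v=-\infty\}}dd^cv$. The number
$$
\sigma(X)=\int_X(\theta+\omega)-\int_X\langle(\theta+\omega)_v\rangle
$$
depends only on $\xi$. Computing it with $(\theta+t\omega)$-psh representatives and letting $t\to0$, we get $\sigma(X)\leq\int_X\theta$. So we can solve $\theta_u=\sigma+c\omega$ with $c\geq0$. Since $dd^c(v-u)\geq-(1+c)\omega$, we have $v\preceq u$. As $\sigma$ is carried by a polar set, $u$ and $v$ have the same mass with respect to $\theta+\omega$. By Theorem \ref{thm: DDL}(i), $u$ represents $\xi$.
\end{proof}

\section{Currents supported on deep sublevel sets}\label{sect: deep}

In this section $(Y,\eta)$ is a connected compact K\"ahler manifold of dimension $n$. Our goal is the following statement.

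\begin{prop}\label{prop: deep}
For every $A>0$ there is $w\in\PSH(Y,\eta)$ such that $\sup_Yw=0$ and $\supp\eta_w\subset\{w\leq-A\}$.
\end{prop}

When $\eta$ is the curvature of a line bundle with a nonzero section $s$, normalized by $\sup_Y|s|=1$, one can take $w=\max(\log|s|^2,-A)$. In general only local divisors are available, and we lower the truncation level one chart at a time.

For a smooth function $\varphi$ with $\eta_\varphi>0$, let $\mathcal F(\varphi)$ be the set of continuous functions $u\geq\varphi$ on $Y$ such that $\eta_u=0$ on the open set $\{u>\varphi\}$. Such a function is smooth on $\{u>\varphi\}$. It is $\eta$-psh on $Y$, because at points of $\{u=\varphi\}$ it inherits the sub-mean value inequality from $\varphi$.

Fix a chart whose image contains the closed ball of radius $6$, and write $B_r=\{|z|<r\}$. Let $\rho$ be a smooth potential of $\eta$ near $\overline B_6$. In the next two lemmas we fix $u\in\mathcal F(0)$ and put $\Omega_t=\{u>t\}$. These lemmas follow the method of Duval--Sibony \cite{DS95} for finding divisors close to the support of a current.

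\begin{lemma}\label{lem: extend}
Let $\delta>0$ and $0<r'<r\leq6$. The following holds for all large $k$. If $f\in\mathcal O(\Omega_\delta\cap B_r)$ satisfies $|\frac1k\log|f|^2-\rho-u|\leq\delta$, then there is $s\in\mathcal O(B_r)$ with
$$
|s|^2\leq e^{k(\rho+u+5\delta)}\ \text{ on }B_{r'},\qquad|s/f-1|^2\leq e^{k(6\delta-u)}\ \text{ on }\Omega_{4\delta}\cap B_{r'}.
$$
\end{lemma}

\begin{proof}
Fix a smooth function $\lambda:Y\to[0,1]$ equal to $0$ on $\{u\leq2\delta\}$ and to $1$ on $\{u\geq3\delta\}$. By \eqref{eq: hormander} we can solve $\dbar g=f\dbar\lambda$ on $B_r$ with
$$
\int_{B_r}|g|^2e^{-k\rho}\eta^n\leq Ce^{4k\delta}.
$$
Put $s=\lambda f-g$. On balls of radius $1/k$, the oscillation of $k\rho$ is bounded and that of $u$ tends to zero. Since $u\geq0$, the sub-mean value inequality for $|s|^2$ on these balls gives the first estimate. The function $g$ is holomorphic on $\Omega_{3\delta}\cap B_r$, so in the same way $|g|^2\leq e^{k(\rho+5\delta)}$ on $\Omega_{4\delta}\cap B_{r'}$. Dividing by $|f|^2\geq e^{k(\rho+u-\delta)}$ gives the second estimate.
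\end{proof}

\begin{lemma}\label{lem: periods}
For each $\delta>0$ there are $h_1,\ldots,h_m\in\mathcal O(B_5)$, real numbers $a_1,\ldots,a_m$, and $H\in\mathcal O(\Omega_\delta\cap B_4)$ such that, on $\Omega_\delta\cap B_4$, the functions $\log|h_l|$ are bounded and
$$
\rho+u=\sum_la_l\log|h_l|^2+2\re H.
$$
\end{lemma}

\begin{proof}
We may assume that $\Omega_\delta\cap B_4\neq\emptyset$. Put $\delta'=\delta/7$. The open set $\Omega_0\cap B_6$ has the strictly psh exhaustion $1/u+1/(36-|z|^2)$. Let $W$ be a regular sublevel set containing the closure of $\Omega_{\delta'}\cap B_5$. Then $W$ is Stein and has finitely generated homology. As $H^1(W,\mathcal O)=0$, the map $g\mapsto\{d^cg\}$ from pluriharmonic functions on $W$ to $H^1(W,\mathbb R)$ is onto. Fix a linear right inverse.

The function $\rho+u$ is pluriharmonic on $W$. Write its class as a convex combination of nearby rational classes, with coefficients $b_l$. The right inverse gives pluriharmonic functions $g_l$ on $W$ such that $\sum b_lg_l=0$, each class $\{d^c(\rho+u+g_l)\}$ is rational, and $|g_l|\leq\delta'$ on $\Omega_{\delta'}\cap B_5$. For a large and sufficiently divisible integer $k$, we then have $k(\rho+u+g_l)=\log|f_l|^2$ with $f_l\in\mathcal O(W)$.

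Lemma \ref{lem: extend}, applied with $\delta'$, gives $h_l\in\mathcal O(B_5)$ such that $|h_l/f_l-1|^2\leq e^{-k\delta'}<1$ on $\Omega_\delta\cap B_4$. Take $a_l=b_l/k$ and $H=-\sum a_l\log(h_l/f_l)$, with the principal branch of the logarithm.
\end{proof}

In the next lemma, the condition on $\chi$ does not involve $u$. This is what allows us to iterate.

\begin{lemma}\label{lem: lower}
Let $u\in\mathcal F(\varphi)$, and let $x_0\in Y$ satisfy $u(x_0)>\varphi(x_0)$. Suppose that $0\leq\chi\in C_c^\infty(B_1)$ and $\eta_\varphi-(n+1)dd^c\chi>0$. Then for every $\vep>0$ there is $u'\in\mathcal F(\varphi-\chi)$ with $u'(x_0)>u(x_0)-\vep$.
\end{lemma}

\begin{proof}
Replacing $\eta$ by $\eta_\varphi$ and $u$ by $u-\varphi$, we assume that $\varphi=0$. Note that $\eta-dd^c\chi>0$. Fix $\delta>0$ with $18\delta<\min(\vep,u(x_0))$, and take $h_l,a_l,H$ from Lemma \ref{lem: periods}. Below, $k$ is a large integer and constants are independent of $k$.

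{\bf Step 1.} We replace $u$ on $B_1$ by the potential of a divisor. Choose $t_l\in[1,2)$ with $ka_l-t_l\in\mathbb Z$, and put $f=e^{kH}\prod h_l^{ka_l-t_l}$ on $\Omega_\delta\cap B_4$. Then
$$
\log|f|^2=k(\rho+u)-\sum t_l\log|h_l|^2=k(\rho+u)+O(1).
$$
Let $s$ be given by Lemma \ref{lem: extend} with $r=4$ and $r'=3$, and set
$$
v:=\frac1k\Big(\log|s|^2+\sum t_l\log|h_l|^2\Big)-\rho.
$$
On $B_3$ we have $v\leq u+6\delta$, and $\eta_v=0$ where $v$ is finite. On $\Omega_{7\delta}\cap B_3$ the function $F=\log(s/f)$ is holomorphic, and
\begin{equation}\label{eq: F}
v=u+\frac2k\re F,\qquad|F|^2\leq4e^{k(6\delta-u)}.
\end{equation}
By Cauchy's estimates, $F$ and its derivatives tend to zero uniformly on $\Omega_{8\delta}\cap B_2$.

Fix $\tau\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. On the open set $U=\Omega_{8\delta}\cup B_1$ define
$$
\tilde u:=\begin{cases}u+\frac2k\re(\tau F)&\text{on }\Omega_{8\delta},\\ v&\text{on }B_1,\end{cases}
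\qquad
\beta:=\begin{cases}F\dbar\tau&\text{on }\Omega_{8\delta},\\ 0&\text{on }B_1.\end{cases}
$$
The definitions agree on the overlap. The function $\tilde u:U\to[-\infty,\infty)$ is continuous, and $\tilde u\leq u+6\delta$. Where it is finite it is smooth, and $\eta_{\tilde u}\to0$ uniformly there. The form $\beta$ is smooth and $\dbar$-closed, and tends to zero uniformly.

{\bf Step 2.} We correct the error made by the cutoff. Put $U_t=\{x\in U:\tilde u(x)+\chi(x)>t\}$. At a boundary point of $U$ we have $u\leq8\delta$, and $\chi$ vanishes nearby. So $\limsup(\tilde u+\chi)\leq14\delta$ at such a point, and $U_{15\delta}$ is relatively compact in $U$. Since $-\tilde u-\chi$ is strictly psh on $U_{15\delta}$, this set is Stein.

The weight $\Phi=-k(\tilde u+(n+1)\chi)$ satisfies $dd^c\Phi\geq ck\eta$ on $U_{15\delta}$ for some $c>0$, by the hypothesis on $\chi$. Where $\beta\neq0$ we have $\chi=0$ and $k\tilde u=ku+O(1)$. Hence $|\beta|^2e^{-\Phi}\leq Ce^{6k\delta}$ by \eqref{eq: F}. From \eqref{eq: hormander} we get $G$ on $U_{15\delta}$ with
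\begin{equation}\label{eq: G}
\dbar G=\beta,\qquad\int_{U_{15\delta}}|G|^2e^{k(\tilde u+(n+1)\chi)}\eta^n\leq Ce^{6k\delta}.
\end{equation}
Within $U_{15\delta}$, the function $G$ is holomorphic on $B_1$, and $\tau F-G$ is holomorphic on $\Omega_{8\delta}$. Thus $u^*:=\tilde u-\frac2k\re G$ satisfies $\eta_{u^*}=0$ on $U_{15\delta}$.

{\bf Step 3.} We claim that $G\to0$ uniformly on $\overline{U_{16\delta}}$. Let $x$ be a point of this set. Let $B$ be the coordinate ball with center $x$ and radius $r=k^{-1}e^{-k\chi(x)/2}$, taken in a fixed finite atlas, and in our given chart if $x\in\supp\chi$. We first check that
\begin{equation}\label{eq: ball}
B\subset U\qquad\text{and}\qquad k\tilde u\geq k\tilde u(x)-C\ \text{ on }B.
\end{equation}
If $u(x)>9\delta$, then $B\subset\Omega_{8\delta}$. The gradient of $\tilde u$ is uniformly bounded there, and \eqref{eq: ball} follows.

If $u(x)\leq9\delta$, then $\tilde u(x)\leq15\delta$, so $x\in\supp\chi$ and $B\subset B_1$. Consider
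$$
e^{kv/2}=|s|\,e^{-k\rho/2}\prod|h_l|^{t_l}.
$$
Since $t_l\in[1,2)$, the last product is uniformly bounded and uniformly Lipschitz on $B_1$. On $B(x,2/k)$, Lemma \ref{lem: extend} gives $|s|^2\leq e^{k(\rho(x)+14\delta+o(1))}$. By Cauchy's estimates, the Lipschitz constant of $e^{kv/2}$ on $B$ is at most $e^{15k\delta/2}$. Its oscillation on $B$ is therefore at most
$$
2k^{-1}e^{k(15\delta-\chi(x))/2}\leq\tfrac12e^{kv(x)/2},
$$
where we used $v(x)\geq16\delta-\chi(x)$. This proves \eqref{eq: ball}.

As $k\chi$ has bounded oscillation on $B$, it follows from \eqref{eq: ball} that $B\subset U_{15\delta}$ and that
$$
k(\tilde u+(n+1)\chi)\geq16k\delta+nk\chi(x)-C\quad\text{on }B.
$$
Now \eqref{eq: HW} and \eqref{eq: G} give
$$
|G(x)|^2\leq Ck^{2n}e^{nk\chi(x)}e^{6k\delta-16k\delta-nk\chi(x)}+C\sup|\beta|^2=Ck^{2n}e^{-10k\delta}+C\sup|\beta|^2,
$$
which proves the claim.

{\bf Step 4.} Define $u'=\max(u^*-17\delta,-\chi)$ on $U_{16\delta}$, and $u'=-\chi$ elsewhere. By Step 3 we have $u^*-17\delta<-\chi$ near $\partial U_{16\delta}$. So $u'$ is continuous and belongs to $\mathcal F(-\chi)$. Finally $\tilde u(x_0)\to u(x_0)>18\delta$. Hence $x_0\in U_{16\delta}$ and $u'(x_0)\geq u(x_0)-18\delta$ for large $k$.
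\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: deep}]
Fix $x_0\in Y$ and a local potential $\rho_0$ of $\eta$ with a strict minimum $\rho_0(x_0)=0$. For small $a>0$, the function $\max(a-\rho_0,0)$ extends by zero to an element of $\mathcal F(0)$ that is positive at $x_0$.

Choose a smooth partition of unity $\chi_1,\ldots,\chi_N$, with each $\chi_j$ compactly supported in the ball $B_1$ of some chart as above. Put $\varphi_j=-c(\chi_1+\ldots+\chi_j)$, so that $\varphi_0=0$ and $\varphi_N=-c$. Fix $c>0$ so small that, for all $j$,
$$
\eta_{\varphi_{j-1}}>0,\qquad\eta_{\varphi_{j-1}}-(n+1)c\,dd^c\chi_j>0.
$$
Apply Lemma \ref{lem: lower} successively to $c\chi_1,\ldots,c\chi_N$, with $\vep$ small enough each time to keep the value at $x_0$ positive. We obtain an element of $\mathcal F(-c)$ that is positive at $x_0$. The conditions above are unchanged when a constant is added to the $\varphi_j$, so the procedure can be repeated with the same $c$. After $q\geq A/c$ rounds we have $u\in\mathcal F(-qc)$ with $u(x_0)>0$. Then $w=u-\sup_Yu$ has the required properties.
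\end{proof}

\section{Incompleteness in dimension at least two}\label{sect: incomplete}

From now on $n\geq2$.

\subsection{Confining currents by Lelong numbers}

Disjoint balls give rise to K\"ahler classes on a blowup, by a classical construction (see \cite{MP94,Eck17}). The point of the next lemma is that an almost full packing by small balls also determines, up to a small error, every current with the corresponding Lelong numbers.

\begin{lemma}\label{lem: pinning}
Let $(Y,\eta)$ be a connected compact K\"ahler manifold of dimension $n$, and let $Z\subset Y$ be a proper analytic subset. Let $\mathcal U$ be a non-empty weakly open subset of the set of closed positive currents in $\{\eta\}$. There are distinct points $x_1,\ldots,x_N\in Y\setminus Z$ and numbers $\nu_i>0$ such that:\\
\noindent (i) the class $p^*\{\eta\}-\sum\nu_i\{E_i\}$ is K\"ahler, where $p$ is the blowup of these points and $E_i=p^{-1}(x_i)$;\\
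\noindent (ii) every closed positive current $T\in\{\eta\}$ with $\nu(T,x_i)\geq\nu_i$ for all $i$ belongs to $\mathcal U$.
\end{lemma}

\begin{proof}
Since $\mathcal U$ contains a K\"ahler form, we may assume that $\eta\in\mathcal U$. Fix $\vep\in(0,1)$. Up to a null set, $Y\setminus Z$ is a finite disjoint union of open sets, each carrying coordinates in which
$$
dd^c|z|^2\leq\eta\leq(1+\vep)dd^c|z|^2.
$$
By Vitali's covering theorem, these open sets contain finitely many coordinate balls $B_i=B(x_i,r_i)$ with disjoint closures and diameters less than $\vep$, whose union has volume at least $(1-\vep)\int_Y\eta^n$. Put $\nu_i=(1-\vep)r_i^2$.

To prove (i), center the coordinates of $B_i$ at $x_i$ and set
$$
g=r_i^2\log(|z|^2/r_i^2)+r_i^2-|z|^2\ \text{ on }B_i,\qquad g=0\ \text{ outside }\bigcup B_i.
$$
Near $\overline B_i$, the function $|z|^2+g$ is convex and increasing in $\log|z|^2$. Hence $g\in\PSH(Y,\eta)$. The current $p^*\eta_g-\sum r_i^2[E_i]$ is positive with bounded potentials, so the class $p^*\{\eta\}-s\sum r_i^2\{E_i\}$ is nef for $s=1$. It is K\"ahler for small $s>0$, and therefore for all $s\in(0,1)$.

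We show that (ii) holds for small $\vep$. If $\nu(T,x_i)\geq\nu_i$, Lelong's inequality gives
\begin{equation}\label{eq: lelong}
\int_{B_i}T\wedge\eta^{n-1}\geq\int_{B_i}T\wedge(dd^c|z|^2)^{n-1}\geq\nu_ir_i^{2n-2}\geq\frac{1-\vep}{(1+\vep)^n}\int_{B_i}\eta^n.
\end{equation}
Suppose that such currents $T_\vep\notin\mathcal U$ exist along a sequence $\vep\to0$, and let $T=\eta_w\notin\mathcal U$ be a cluster point. The balls shrink and exhaust the volume, so \eqref{eq: lelong} implies that $T\wedge\eta^{n-1}\geq\eta^n$. These two measures have the same total mass, hence they are equal. Thus $w$ is harmonic on $Y$, so it is constant and $T=\eta\in\mathcal U$. This is a contradiction.
\end{proof}

\subsection{Limits with no $\theta$-psh representative}

For $u\in\PSH(X,\theta)$ we set
$$
\Lambda(u):=\int_Xe^{u-\sup_Xu}\,\theta_u\wedge\omega^{n-1},
$$
where $\theta_u\wedge\omega^{n-1}$ is the full trace measure. A functional of this kind is also used in \cite{SA26}. If $\Lambda(u)=0$, then $\theta_u$ is carried by $\{u=-\infty\}$, and so $\mu(u)=0$.

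The functional $\Lambda$ is upper semicontinuous in the $L^1$ topology. Indeed, let $u_j\to u$ and let $g\geq u$ be continuous. By Hartogs' lemma, $\sup_Xu_j\to\sup_Xu$ and $u_j\leq g+o(1)$. Hence
$$
\limsup_j\Lambda(u_j)\leq\int_Xe^{g-\sup_Xu}\,\theta_u\wedge\omega^{n-1},
$$
and we let $g$ decrease to $u$.

For $\xi\in\hS(X,\theta)$ and $\vep>0$, define
\begin{align*}
\mathcal K(\xi)&:=\{u\in\PSH(X,\theta):\ \nu(u,E)\geq\nu(\xi,E)\text{ for every prime divisor $E$ over }X\},\\
\mathcal G_\vep&:=\{\xi\in\hS(X,\theta):\ \Lambda<\vep\text{ on }\mathcal K(\xi)\},\qquad
\mathcal G:=\{\mu>0\}\cap\bigcap_{j\geq1}\mathcal G_{1/j}.
\end{align*}
We use the same notation for a potential and for its class in $\bS(X,\theta)$.

\begin{lemma}\label{lem: G}
The set $\mathcal G$ is a $G_\delta$ subset of $\hS(X,\theta)$, disjoint from $\bS(X,\theta)$.
\end{lemma}

\begin{proof}
Suppose that $\xi_j\to\xi$ and $\xi_j\notin\mathcal G_\vep$. Choose $u_j\in\mathcal K(\xi_j)$ with $\sup_Xu_j=0$ and $\Lambda(u_j)\geq\vep$, and let $u$ be an $L^1$ cluster point. Each $\nu(\cdot,E)$ is continuous on $\hS(X,\theta)$ and upper semicontinuous in $L^1$, so $u\in\mathcal K(\xi)$. Also $\Lambda(u)\geq\vep$, so $\xi\notin\mathcal G_\vep$. Hence $\mathcal G_\vep$ is open, and so is $\{\mu>0\}$.

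If $u\in\PSH(X,\theta)$ represented a point $\xi\in\mathcal G$, then $u\in\mathcal K(\xi)$ and $\Lambda(u)=0$. This would give $\mu(\xi)=\mu(u)=0$, contrary to the definition of $\mathcal G$.
\end{proof}

\begin{prop}\label{prop: step}
Let $\phi$ be resolved and let $\vep>0$. There is a resolved potential $\phi'\preceq\phi$ such that $\phi'\in\mathcal G_\vep$, $\mu(\phi')=\mu(\phi)$, and $m_k(\phi')=m_k(\phi)$ for all $k<n$.
\end{prop}

\begin{proof}
Write $\pi^*\theta_\phi=\eta+[D]$ as in \eqref{eq: resolved}. For $w\in\PSH(Y,\eta)$, let $\iota(w)\in\PSH(X,\theta)$ be the potential with pullback $\pi^*\phi+w$. The map $\iota$ is $L^1$-continuous. By compactness, $\sup_X\iota(w)$ is uniformly bounded when $\sup_Yw=0$. For $w$ as in Proposition \ref{prop: deep} we get
$$
\Lambda(\iota(w))\leq C\int_Ye^{\pi^*\phi+w}(\eta_w+[D])\wedge\pi^*\omega^{n-1}\leq C'e^{-A},
$$
since $\pi^*\phi=-\infty$ on $\supp D$. The constants do not depend on $A$. The open set
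$$
\mathcal U=\{\eta_w:\ w\in\PSH(Y,\eta),\ \Lambda(\iota(w))<\vep\}
$$
is therefore non-empty.

Apply Lemma \ref{lem: pinning} to $\mathcal U$ with $Z=\supp D$. Let $p:Y'\to Y$ be the resulting blowup, put $\pi'=\pi\circ p$, and choose a K\"ahler form $\eta'\in p^*\{\eta\}-\sum\nu_i\{E_i\}$. There is $\phi'\in\PSH(X,\theta)$ with
$$
\pi'^*\theta_{\phi'}=\eta'+\sum\nu_i[E_i]+[p^*D].
$$
This potential is resolved, and $\phi'\preceq\phi$. If $u\in\mathcal K(\phi')$, then $T=\pi^*\theta_u-[D]$ is a closed positive current in $\{\eta\}$, and $\nu(T,x_i)=\nu(u,E_i)\geq\nu_i$. Thus $T\in\mathcal U$, which means that $\Lambda(u)<\vep$. So $\phi'\in\mathcal G_\vep$.

Let $1\leq k<n$, and consider the closed current $R=\langle(\pi'^*\theta_{V_\theta})^{n-k}\rangle$ on $Y'$. Non-pluripolar products do not charge analytic sets, hence
$$
m_k(\phi')-m_k(\phi)=\int_{Y'}(\eta'^k-p^*\eta^k)\wedge R.
$$
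Since $\phi\preceq V_\theta$ and $x_i\notin\supp D$, the function $\pi^*V_\theta$ is bounded near each $x_i$. On a neighborhood $W$ of $\bigcup E_i$ we can thus write $\pi'^*\theta_{V_\theta}=dd^cq$ with $q$ bounded and psh. So $R=dd^c\big(q\,(dd^cq)^{n-k-1}\big)$ is exact on $W$. On the other hand, $\eta'^k-p^*\eta^k$ is cohomologous to a closed form with compact support in $W$, because each class $\{E_i\}$ has such a representative. The integral therefore vanishes. The same argument, with $k=1$ and $R=\pi'^*\omega^{n-1}$, gives $\mu(\phi')=\mu(\phi)$.
\end{proof}

Iterating this proposition produces the Cauchy sequences that we are after.

\begin{theorem}\label{thm: sequence}
Let $\phi_0$ be resolved. There are resolved potentials $\phi_0\succeq\phi_1\succeq\phi_2\succeq\ldots$, with $m_k(\phi_j)=m_k(\phi_0)$ for all $k<n$, that converge in $\hS(X,\theta)$ to a point $\xi\in\mathcal G\cap\mathcal Z$. Moreover,
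$$
d_\theta(\phi_0,\xi)=\frac{m_n(\phi_0)}{n+1}.
$$
In particular, $\{[\phi_j]\}_j$ is a Cauchy sequence with no limit in $\mathcal S(X,\theta)$.
\end{theorem}

\begin{proof}
Obtain $\phi_j$ from $\phi_{j-1}$ by Proposition \ref{prop: step} with $\vep=1/j$. Theorem \ref{thm: DDL}(i) gives
\begin{equation}\label{eq: distance}
d_\theta(\phi_j,\phi_l)=\frac{m_n(\phi_j)-m_n(\phi_l)}{n+1},\qquad j\leq l.
\end{equation}
The masses decrease and are non-negative, so the sequence is Cauchy. Let $\xi\in\hS(X,\theta)$ be its limit. For each $E$ the numbers $\nu(\phi_j,E)$ increase to $\nu(\xi,E)$. Hence $\mathcal K(\xi)\subset\mathcal K(\phi_j)$, and $\xi\in\mathcal G_{1/j}$ for all $j\geq1$. With the notation \eqref{eq: resolved} for $\phi_0$, we also have
$$
\mu(\xi)=\mu(\phi_0)=\int_Y\eta\wedge\pi^*\omega^{n-1}>0.
$$
Thus $\xi\in\mathcal G$, and $\xi\notin\bS(X,\theta)$ by Lemma \ref{lem: G}. By Theorem \ref{thm: completion} we have $m_n(\xi)=0$, so $\xi\in\mathcal Z$. The formula for $d_\theta(\phi_0,\xi)$ follows by letting $l\to\infty$ in \eqref{eq: distance}.
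\end{proof}

If $\theta$ is K\"ahler, we can start from $\phi_0=0$ and $Y=X$. All the modifications are then blowups of distinct points of $X$, and each $\phi_j$ has finitely many logarithmic poles.

\begin{proof}[Proof of Theorem \ref{thm: dichotomy}]
For curves, combine Theorem \ref{thm: completion} with Proposition \ref{prop: curves}. For $n\geq2$, apply Theorem \ref{thm: sequence} to any resolved potential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: generic}]
By Lemma \ref{lem: G} and Theorem \ref{thm: sequence}, $\mathcal G\cap\mathcal Z$ is a non-empty $G_\delta$ subset of $\mathcal Z$, disjoint from $\bS(X,\theta)$. Let $\zeta\in\mathcal Z$. By Lemma \ref{lem: resolved dense} there are resolved potentials $\psi_j\to\zeta$, and $m_n(\psi_j)\to m_n(\zeta)=0$. Theorem \ref{thm: sequence} gives $\xi_j\in\mathcal G\cap\mathcal Z$ with $d_\theta(\psi_j,\xi_j)\to0$. Hence $\xi_j\to\zeta$, which proves density.
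\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: sharp}]
For (i), choose a resolved $\phi_0$ with $m_n(\phi_0)>\delta$. By monotonicity, $m_k(\phi_0)\geq m_n(\phi_0)$ for all $k$. The sequence of Theorem \ref{thm: sequence} therefore stays in the given set.

For (ii), suppose first that $m_n(u)>0$. A small closed ball around $[u]$ is then a closed subset of some $\mathcal S_\delta(X,\theta)$ with $\delta>0$, so it is complete. Suppose now that $m_n(u)=0$, so that $u\in\mathcal Z$. By Theorem \ref{thm: generic}, there are points of $\hS(X,\theta)\setminus\bS(X,\theta)$ arbitrarily close to $u$. Approximating them from $\bS(X,\theta)$, we find in every neighborhood of $[u]$ a Cauchy sequence with no limit in $\mathcal S(X,\theta)$.
\end{proof}

\end{document}
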